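\documentclass[12pt]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\p}{\partial}

\begin{document}

\title{Exact critical separation for exciton condensation in a holographic double monolayer with massive fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study interlayer exciton condensation in the $D3/D5$ model of two Dirac semimetal layers at zero temperature. The fermion mass $m$, the magnetic field and the balanced chemical potential $\mu$ are arbitrary. The critical separation of the layers has so far been found numerically, for $\mu=0$ or for $m=0$. We prove that for every $\mu$ below the charge gap there is a single critical separation, and that it strictly decreases with the mass. Wherever the transition is continuous we obtain this separation in closed form: $2\mu$ equals the energy of a string hanging between the tips of the two branes. We give an explicit condition under which this line is the true phase boundary. It holds for every mass and field when $\mu$ is close enough to the gap, and at zero field for all $0.62\,m\le\mu<m$. For neutral layers the transition is always of first order and the critical separation is of the order of the inverse gap.
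\end{abstract}

\maketitle

\textbf{Introduction.}
An electron in one layer of a double layer structure can bind to a hole in the other layer. Such an interlayer exciton is a boson, and a gas of these bosons can condense. The condensate competes with the pairing of electrons and holes inside each layer. Since the Coulomb interaction in Dirac materials can be strong, this competition has been studied with probe branes in anti de Sitter space \cite{DavisKim,GKS,EvansKim}.

In the $D3/D5$ model the interlayer condensate appears when two branes join. For neutral layers of massless fermions in a magnetic field, a first order transition at a critical separation was found in \cite{EvansKim}. Opposite charge densities were added in \cite{Grignani2014}, where part of the boundary of the insulating phase turned out to be of second order. Finite temperature was considered in \cite{Grignani2016}. Massive fermions in neutral layers were studied by Chang \cite{Chang} at zero field and by Pikalov \cite{Pikalov} in a magnetic field. The latter work found that the critical separation decreases with the mass. All these phase boundaries were obtained numerically.

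In this paper we treat the mass, the field and the chemical potential together, and we do so analytically. We prove the monotonicity observed in \cite{Pikalov} for all masses and extend it to nonzero chemical potential. We also compute the continuous part of the phase boundary exactly.

Several ingredients are known from other holographic models. Electric flux draws a brane into a spike that behaves as a bundle of strings \cite{CM,Gibbons,Kobayashi}. On a single brane at zero field the density sets in exactly at the quark mass \cite{KO}. The energy of a hanging string was computed in \cite{Maldacena,ReyYee}, and for finite quark mass in \cite{KMMW}. This suggests that excitons condense when $2\mu$ reaches the string energy. The suggestion gives only a one-sided bound, because a brane with a thick throat can win earlier, and at small $\mu$ it does. Our main task is to prove the opposite bound. The tool is the classical method of a field of extremals.

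We first set up the model and state the results. Next we derive the properties of the disconnected and the connected solutions. We then compare their energies and obtain the phase diagram.

\textbf{The model.}
The background is $AdS_5\times S^5$ with the metric
\begin{equation}
ds_{10}^2=\rho^2\left(dx_{2+1}^2+dz^2\right)+\frac{dr^2+r^2d\Omega_2^2+dl^2+l^2d\hat\Omega_2^2}{\rho^2},
\qquad r=\rho\sin\psi,\quad l=\rho\cos\psi .
\end{equation}
A probe $D5$ brane and an antibrane fill $x_{2+1}$ and wrap $\Omega_2$. As in \cite{Grignani2014,Pikalov} we consider homogeneous embeddings with an abelian gauge field, so each brane is a curve in the space $(r,l,z)$. The branes carry a magnetic field $b$ and charge densities $\pm q$. In the units of \cite{Grignani2014}, the Legendre transform of the Dirac-Born-Infeld action gives the grand potential per layer
\begin{equation}\label{F}
F=\int H\,d\tau-\mu q,\qquad H=\sqrt{W^2+q^2},\qquad W=w(\rho)\sin^2\psi,\qquad w=\sqrt{\rho^4+b^2},
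\end{equation}
where $d\tau^2=ds^2+\rho^4dz^2$ and $ds^2=dr^2+dl^2$. For $q=0$ this is the functional of \cite{Pikalov}.

The curve starts on the midplane $z=0$. At large $r$ it obeys $z\to L/2$ and $l=m+c/r+\dots$. Here $L$ is the separation of the layers, $m$ is the fermion mass, and $c$ measures the intralayer condensate. The momentum $f$ conjugate to $z$ is conserved. It is nonzero in the phase with an interlayer condensate.

The ground state minimizes $F$ over all curves and all $q\ge0$. Both halves of any connected brane compete in this problem, so mirror symmetry is no restriction. Disconnected branes are included too, since motion in $z$ costs nothing where $H\rho^2=0$. We may take $l\ge0$. We measure $F$ from the neutral disconnected brane, cut off at the same large $r$.

Let $\Delta(m)$ be the position $l(0)$ of the tip of that brane. It is the charge gap, and $\Delta=m$ for $b=0$. Define $L_X(\mu)$ for $0\le\mu<\Delta$ by
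\begin{equation}\label{line}
L_X=\frac{2I(x)}{x\Delta},\qquad \frac{\mu}{\Delta}=\sqrt{1-x^4}-xI(x),\qquad I(x)=\int_x^1\frac{v^2\,dv}{\sqrt{1-v^4}},\qquad 0<x\le1 .
\end{equation}
We will need the constants $I_0=I(0)=0.59907\ldots$ and $K=\int_0^1dv/\sqrt{1-v^4}=1.31102\ldots$, which satisfy $KI_0=\pi/4$.

For all $m,b\ge0$, not both zero, we prove the following.
\begin{enumerate}
\item For $0\le\mu<\Delta$ there is a finite $L_c(m,\mu)$ such that the ground state is connected for $L<L_c$ and disconnected for $L>L_c$. For $\mu\ge\Delta$ it is connected at every $L$.

\item We have $L_c=L_X$, and the transition is continuous, if $L=L_X(\mu)$ satisfies
\begin{equation}\label{crit}
\mu^2\max\left(\frac1{14},\frac{BL}{90}\right)\ge\bar w\equiv\sqrt{b^2+\frac{2.1}{L^4}},\qquad B=\int_0^\Delta\frac{2b^2\,du}{u^4+b^2}.
\end{equation}
This holds whenever $\Delta L\ge\Lambda$, where the number $\Lambda$ is independent of $m$ and $b$. For $m\ge5\sqrt b$ it holds for all $\mu\ge0.9\Delta$. For $b=0$ the weaker condition $\mu L\ge\pi/3$ suffices, and this covers all $\mu\ge0.62\,m$.

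\item In general $L_c\ge L_X$, and if $L_c>L_X$ the transition is of first order. Thus every continuous transition out of the disconnected phase lies on the line (\ref{line}). For $\mu=0$ the transition is of first order and $1/(3\Delta)\le L_c\le\Lambda/\Delta$.

\item At fixed $b$ and $\mu$, the critical separation strictly decreases with $m$.
\end{enumerate}

\textbf{The solutions.}
We begin with the neutral disconnected branes. They are geodesics of the length $\int W\,ds$ that leave the axis $r=0$ at a right angle at some point $l=u$. We follow each of them as long as $l>0$ and call it the leaf $u$.

Let the tangent to a leaf in the $(r,l)$ plane be $(\cos\vartheta,-\sin\vartheta)$, and let the normal be $n=(\sin\vartheta,\cos\vartheta)$. We use the notation
\begin{equation}
\gamma=\psi-\vartheta,\qquad p=\rho\cos\gamma,\qquad k=\frac{\rho w'}{w}=\frac{2\rho^4}{\rho^4+b^2},\qquad j=2-k ,
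\end{equation}
and note that $\rho k'=2kj$. Subscripts $s$ and $\psi$ denote derivatives along the leaf. Then $\rho_s=\sin\gamma$ and $\rho\psi_s=\cos\gamma$. The geodesic equation is $\vartheta_s=-\kappa$, with
\begin{equation}\label{kappa}
\kappa=n\cdot\nabla\ln W=\frac{k\cos\gamma-2\cot\psi\sin\gamma}{\rho}=\frac{2\sin\vartheta}{r}-\frac{jp}{\rho^2}.
\end{equation}
It implies
\begin{equation}\label{charges}
(W\sin\vartheta)_s=\frac{jW\cos\psi}{\rho},\qquad (W\rho\sin\gamma)_s=(1+k)W,\qquad (Wp)_s=2W\cot\psi .
\end{equation}
The three brackets vanish at the tip. Hence $\vartheta\ge0$ and $0<\gamma<\pi/2$ beyond the tip. Along a leaf $l$ does not increase, while $r$, $\rho$, $\psi$ and $W$ increase.

Let $S=\int W\,ds$ be counted from the tip. Since $W/r^2$ does not increase along a leaf, $S\ge Wr/3$. The second equation in (\ref{charges}) gives $S\le W\rho\sin\gamma$. Combining these and integrating $(\rho^2)_s=2\rho\sin\gamma$, we get
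\begin{equation}\label{basic}
\sin\gamma\ge\tfrac13\sin\psi,\qquad \rho^2-u^2\ge\tfrac13r^2 .
\end{equation}

The key property of the leaves is that they move apart. Let $J\,du$ be the normal distance between the leaves $u$ and $u+du$. We claim that
\begin{equation}\label{J}
J\ge J_0\equiv\exp\int_0^\psi j\cot\psi\,\tan^2\gamma\;d\psi\ \ge1 .
\end{equation}
To see this, write the equations of a leaf as
\begin{equation}\label{psieq}
(\ln\rho)_\psi=\tan\gamma,\qquad \gamma_\psi=1+k-2\cot\psi\tan\gamma ,
\end{equation}
and differentiate them in $u$ at fixed $\psi$. We have $\p_u\ln\rho=J/p$, so the first equation gives $\p_u\gamma=p\,(J/p)_s$. The second one, together with (\ref{charges}), gives $(Wp\,\p_u\gamma)_s=\omega J$, where $\omega=2kjW\cos\gamma/\rho\ge0$. Therefore
\begin{equation}\label{volterra}
Wp^2\,(J/p)_s=\int_0^s\omega J\,ds,\qquad J(0)=1 .
\end{equation}
For $J_0$ we use $p_s=-\kappa\rho\sin\gamma$ and the first equation in (\ref{charges}), and find
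\begin{gather}
Wp^2(J_0/p)_s=kWJ_0\sin\vartheta\,\frac{\sin\gamma}{\sin\psi}\le kWJ_0\sin\vartheta,\\
(kWJ_0\sin\vartheta)_s=\frac{kjWJ_0}{\rho}\left[2\cos\gamma\cos\vartheta-\cos\psi\left(1-\frac{\sin^2\gamma\,\sin\vartheta}{\sin\psi\,\cos\gamma}\right)\right]\le\omega J_0 .
\end{gather}
The last step uses $\sin\gamma\le\sin\psi$ and $\sin\vartheta\le\cos\gamma$. So $Y=(J-J_0)/p$ obeys $Wp^2Y_s\ge\int_0^s\omega pY\,ds$ with $Y(0)=0$. The kernel $\omega p/(Wp^2)$ is nonnegative, and it is locally bounded because $W$ increases. Gronwall's inequality for the negative part of $Y$ gives $Y\ge0$, which proves (\ref{J}).

At fixed $\psi<\pi/2$ the radius $\rho$ therefore increases with $u$, and $u\le\rho\le u/\cos\psi$. The leaves fill the quadrant without crossing. By the first variation formula $S$ and $u$ are orthogonal coordinates,
\begin{equation}\label{coords}
ds^2=\frac{dS^2}{W^2}+J^2du^2 .
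\end{equation}
In particular $W\,ds\ge dS$, so $S$ is the least length of any curve from the axis. Comparison with an arc of constant $\rho$ gives
\begin{equation}\label{Supper}
S\le w\rho\int_0^\psi\sin^2\psi\,d\psi\le\frac\pi4\,w\rho\sin^3\psi=\frac\pi4\,Wr .
\end{equation}

A leaf either hits $l=0$ or extends to infinity. In the second case (\ref{charges}) gives $l=m+c_0/r+\dots$, locally uniformly in $u$. If we put $m=0$ in the first case, $m(u)$ is continuous. It is unbounded, because large $u$ is equivalent to small $b$.

For $b>0$ the leaves with $u\le\sqrt b/30$ hit $l=0$. Indeed, while $\rho\le12u$ we have $k<0.06$, so (\ref{basic}) and (\ref{psieq}) give $\gamma_\psi\le1.06-\frac23\cos\psi$. Then $\gamma<1$ and $\rho<u\,e^{(\pi/2)\tan1}<12u$ up to $\psi=\pi/2$.

Since also $|\nabla u|\le1$, there is exactly one infinite leaf $u=\Delta(m)$ for each $m\ge0$. It is the lowest neutral disconnected state. The function $\Delta(m)$ is strictly increasing, and
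\begin{equation}\label{gap}
m\le\Delta(m)\le m+\Delta(0),\qquad \Delta(0)\ge\sqrt b/30 .
\end{equation}
The derivative $\p_lS=-W\sin\vartheta$ is bounded at large $r$. So the subtraction in $F$ amounts to subtracting the value of $S$ at the end point of the curve.

We now turn to the connected branes. For $0\le f\le H\rho^2$ the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
H\,d\tau\ge U\,ds+f\,dz,\qquad U^2=W^2+q^2-\frac{f^2}{\rho^4},
\end{equation}
with equality for $dz=f\,ds/(\rho^4U)$. Let $e(f,q)$ be the least subtracted length $\int U\,ds$ of a plane curve that runs from the region $H\rho^2\le f$ to infinity with mass $m$. Then
\begin{equation}\label{G}
\inf F=\inf_{f,q\ge0}G,\qquad G(f,q)=e(f,q)+\tfrac12fL-\mu q .
\end{equation}
Indeed, for a given brane we take $f=\min H\rho^2$ and obtain $F\ge G$. Conversely, we lift a plane curve using the case of equality in (\ref{CS}). If its extent in $z$ is less than $L/2$, we add a segment along $z$ at the starting point and get $F=G$. If the extent is larger, we cut off the beginning and get $F<G$. The value $f=0$ describes disconnected branes, and $G(0,0)=0$.

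Let $f>0$, and first fix the end point of the plane curve far away on the leaf $\Delta$. Since $U$ grows with $\rho$, radial projection onto the disc through this point shortens a curve, so a shortest curve exists. By the Maupertuis principle it is an orbit of
\begin{equation}\label{orbit}
\ddot{\mathbf x}=\tfrac12\nabla U^2,\qquad \mathbf x=(r,l),\qquad dt=ds/U ,
\end{equation}
that starts from rest at a point where $U=0$. We mark this point with a star, so that $f=H_*\rho_*^2$. The orbit does not touch the axes, since they are orbits themselves. Both $\rho$ and $\psi$ increase along it, because $\p_\rho U^2>0$ and $\p_\psi U^2>0$. The angular momentum $\ell=\rho^2\dot\psi$ obeys $\dot\ell=W\p_\psi W$, and so
\begin{equation}\label{ell}
\ell^2=\int_{\psi_*}^\psi\rho^2w^2\,d(\sin^4\psi).
\end{equation}
By (\ref{charges}) the same formula holds on a leaf, with $\ell=Wp$ and $\psi_*=0$.

We next show that $u$ strictly increases along the orbit. At a point where $\dot u=0$, the normal acceleration relative to the leaf is
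\begin{equation}
J\ddot u=(W^2-U^2)\,\kappa+\frac{2f^2p}{\rho^6}.
\end{equation}
This is positive if $U\le W$, since then $W^2-U^2\le f^2/\rho^4$, while $\kappa>-2p/\rho^2$ by (\ref{kappa}). In particular $u$ increases just after the start. At the first later zero of $\dot u$ we would need $U>W$. The orbit would then have a larger angular momentum, $Up$, than the leaf it touches, $Wp$. But up to this moment the orbit has stayed inside that leaf, so by (\ref{ell}) its angular momentum is smaller. This is a contradiction.

The orbit thus lies below the leaf $\Delta$, and it starts in the compact set $l\le\Delta$, $r^4\le f$. The force in the $l$ direction is $O(r^{-2})$, so $\dot l$ is uniformly bounded. We can therefore send the end point to infinity along a subsequence and obtain a minimizing orbit with mass $m$ and $r_*>0$. For $m=0$ it may run along $l=0$, in which case the estimates below hold by continuity.

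On these curves $ds\le d\rho+\rho\,d\psi$, so $e$ is continuous in $f$, $q$ and $m$. For $r^4\ge f$ we have $U\ge\sqrt{r^4+q^2}-f^2/r^6$, and integration gives $e\ge\frac12q^{3/2}-f^{3/4}-\mathrm{const}$. Hence $G\to\infty$ at large $f$ or $q$, and $G$ attains its minimum.

At a minimum with $f>0$ the lifted orbit has extent exactly $L/2$. Cutting it would lower $F$, and an added segment along $z$ would not be a geodesic. Together with stationarity in $q$, this gives
\begin{equation}\label{Lmu}
L=2f\int\frac{dt}{\rho^4},\qquad \mu=q\int dt .
\end{equation}

Finally we find how $e$ depends on the mass. Let $f>0$ and $m>0$. The orbit lies below the leaf $\Delta$, so its coefficient $c$ does not exceed $c_0$. If $c=c_0$, the equations of motion would give a difference $O(r^{-5})$ in $l$ and $O(r^{-6})$ in $l'$ between the two curves. At equal $\psi$ we would then have $\ell^2_{\rm orbit}-\ell^2_{\rm leaf}\to q^2m^2\ge0$. By (\ref{ell}), however, this difference stays below a negative constant. Hence $c<c_0$.

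The first variation of each length is minus its coefficient of $1/r$ times $\delta m$. Lowering the mass by $\delta$ therefore lowers $e$ by at least $(c_0-c)\delta+o(\delta)$. By continuity,
\begin{equation}\label{mono}
e(f,q)\ \text{ is strictly increasing in } m\ge0 \text{ for all } f>0,\ q\ge0 .
\end{equation}

\textbf{The phase diagram.}
A single interlayer exciton is a string that joins the tips of the two branes. Half of its energy is the least value of $\int\sqrt{du^2+u^4dz^2}$ between the midplane and the tip. If $a$ is the lowest point of the string, the integrand is at least $X|du|+a^2dz$, where $X=\sqrt{1-a^4/u^4}$. So the least value is
\begin{equation}\label{muX}
\mu_X(L)=\min_a\left[\tfrac12a^2L+D(a)\right],\qquad D(a)=\int_a^\Delta X\,du\ \ge\ \Delta-2I_0a ,
\end{equation}
with $D=0$ for $a>\Delta$. The minimum is at $a=x\Delta$ with $x$ as in (\ref{line}), and $\mu_X(L)$ is the inverse function of $L_X(\mu)$. It strictly increases with $L$ and with $\Delta$, and
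\begin{equation}\label{muXprop}
\frac{d\mu_X}{dL}=\frac{2I(x)^2}{L^2},\qquad \Delta-\frac{2I_0^2}{L}\le\mu_X<\Delta .
\end{equation}

\emph{The critical separation.}
Equations (\ref{J}) and (\ref{coords}) give $H\,ds\ge dS+q\,du$, and hence $G(0,q)\ge(\Delta-\mu)q$. For $\mu<\Delta$ the best disconnected state is thus the neutral one. By (\ref{G}) a connected state is lower exactly when $L<L_c$, where
\begin{equation}\label{Lc}
L_c=\sup_{f>0,\ q\ge0}\ \frac{2\,[\mu q-e(f,q)]}{f}.
\end{equation}
Clearly $L_c$ does not decrease with $\mu$. Its finiteness will follow from statement 2.

Two trial curves bound $L_c$ from below. For the first one we take $f=qa^2$ with the optimal $a$ in (\ref{muX}). We go up the axis from $a$ to $\Delta$ and then follow the leaf. Since $U\le H$,
\begin{equation}\label{trial}
G\le q\,[\mu_X(L)-\mu]+O(q^{3/2}).
\end{equation}
This is negative at small $q$ if $\mu>\mu_X(L)$, so $L_c\ge L_X$.

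For the second one we take $q=0$, start at the point $r=\Delta$ of the leaf $\Delta$, and set $f=W\rho^2$ there. Then $e\le-S\le-Wr/3$ and $\rho^2\le2\Delta^2$ at this point. Hence $L_c\ge1/(3\Delta)$.

For $\mu\ge\Delta$, equation (\ref{trial}) shows that $\min G<0$ at every $L$. The minimum cannot be at $f=0$, $q>0$. Indeed, for small $f$ the region $H\rho^2\le f$ contains a disc of radius proportional to $\sqrt f$. This lowers $e$ by at least a multiple of $q\sqrt f$, which exceeds $fL/2$.

\emph{The exact line.}
Let $\mu=\mu_X(L)$, assume (\ref{crit}), and suppose that $G$ has a minimum with $f>0$. We will show that $F>0$ on the corresponding brane, which is impossible since $G(0,0)=0$.

Define the length of the brane across the leaves,
\begin{equation}
T=\int\sqrt{J^2du^2+\rho^4dz^2}.
\end{equation}
We have $T\ge\mu_X(L)$, because $J\ge1$ and $\rho\ge u$. From (\ref{coords}) we get $H\,d\tau\ge dS+q\,dT$, so
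\begin{equation}\label{simple}
F\ge q\,(T-\mu)-S_* .
\end{equation}
We estimate $S_*$, $q$ and $T-\mu$ in terms of $\eta=\sin\psi_*>0$, using $\psi\ge\psi_*$ on the whole orbit.

First, (\ref{ell}) gives $\ell^2\le\rho^2w^2(\sin^4\psi-\eta^4)$. Hence
\begin{equation}
\dot\rho^2=U^2-\frac{\ell^2}{\rho^2}\ge H_*^2\left(1-\frac{\rho_*^4}{\rho^4}\right).
\end{equation}
Inserting this in (\ref{Lmu}) and using (\ref{Supper}), we obtain
\begin{equation}\label{est1}
\rho_*\le\frac{2I_0}{L},\qquad w_*\le\bar w,\qquad S_*\le\frac{\pi I_0}{2}\,\frac{\bar w\,\eta^3}{L}.
\end{equation}

Second, (\ref{orbit}) gives $\ddot r\ge2r^3+2f^2r/\rho^6$, and $\rho\le r/\eta$. One integration yields
\begin{equation}
\dot r^2\ge\left(1-\frac{r_*^4}{r^4}\right)\left(r^4+H_*^2\eta^2\right).
\end{equation}
With the substitution $v^4=r^4-r_*^4$ we find
\begin{equation}
\int dt\le\int_0^\infty\frac{dv}{\sqrt{v^4+H_*^2\eta^2}}=\frac{\sqrt2\,K}{\sqrt{H_*\eta}} .
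\end{equation}
Since $\mu=q\int dt$ and $H_*\ge q$, it follows that
\begin{equation}\label{est2}
q\ge\frac{\mu^2\eta}{2K^2}.
\end{equation}

Third, (\ref{basic}) gives $\rho^2\ge u^2/(1-\eta^2/3)$ on the orbit. On a leaf $\rho\le u/\cos\psi$, and $j$ does not increase with $\rho$. So (\ref{J}) and (\ref{basic}) give $J\ge1+h(u)$ on the orbit, where
\begin{equation}
h(u)=\frac19\int_0^{\psi_*}j\!\left(\frac{u}{\cos\psi}\right)\sin\psi\cos\psi\,d\psi .
\end{equation}
This function obeys
\begin{equation}
h\le\frac{\eta^2}{9},\qquad \int_0^\Delta h\,du\ge\frac{B}{27}\left(1-\cos^3\psi_*\right)\ge\frac{B\eta^2}{27}.
\end{equation}
We now repeat the argument that led to (\ref{muX}), with $a=u_*\le\rho_*$. It gives
\begin{equation}
T\ge\mu_X(L')+\int_a^\Delta hX\,du,\qquad L'=\frac{L}{1-\eta^2/3}.
\end{equation}
By (\ref{muX}) and (\ref{est1}), the integral is at least
\begin{equation}
\frac{B\eta^2}{27}-\frac{\eta^2}{9}\,2I_0a\ \ge\ \frac{B\eta^2}{27}-\frac{0.16\,\eta^2}{L},
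\end{equation}
and it is also nonnegative. Condition (\ref{crit}) implies $\Delta L>4$, since $\mu<\Delta$ and $B\le2\Delta$. Then $x<0.3$ and $I(x)>0.59$, so (\ref{muXprop}) gives $\mu_X(L')-\mu_X(L)\ge0.232\,\eta^2/L$. Altogether,
\begin{equation}\label{est3}
T-\mu\ge\eta^2\max\left(\frac{0.232}{L},\frac{B}{27}\right).
\end{equation}

The gain and the loss in (\ref{simple}) are both proportional to $\eta^3$:
\begin{equation}
F\ge\frac{\eta^3}{2K^2L}\left[\mu^2\max\left(0.232,\frac{BL}{27}\right)-\pi I_0K^2\,\bar w\right].
\end{equation}
As $\pi I_0K^2<3.24$, the bracket is positive under (\ref{crit}). So the only minimum of $G$ is $f=q=0$, and $L_c=L_X$. Since $G$ is continuous and grows at infinity, its minima tend to $f=q=0$ as the line is approached from the condensed side. The transition is continuous.

To see when (\ref{crit}) holds, let $\Delta L\ge7$. Then $\mu^2>0.8\Delta^2$ by (\ref{muXprop}). If $\Delta\ge5\sqrt b$, we have $14\bar w<0.7\Delta^2$, and (\ref{crit}) is satisfied. By (\ref{line}) this includes all $\mu\ge0.9\Delta$.

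Otherwise $\sqrt b/30\le\Delta\le5\sqrt b$ by (\ref{gap}). Then $B/\Delta$ is bounded below and $\bar w/\Delta^2$ is bounded above by pure numbers, so (\ref{crit}) holds once $\Delta L$ exceeds a pure number $\Lambda$. Monotonicity in $\mu$ now gives $L_c\le\max(L_X,\Lambda/\Delta)$ for all $\mu<\Delta$. This completes statement 1.

\emph{The order of the transition.}
We need a bound that stays useful when $q$ is small. Let $R^3/3>0$ be the least value of $S$ on a connected ground state, and put $\sin\xi=R^2/(3S)^{2/3}$. From (\ref{Supper}) and $W\ge r^2$ we have $W\ge\lambda(3S)^{2/3}$ with $\lambda=1/2$. For $b=0$ this holds with $\lambda=1$. Hence
\begin{equation}
H\,d\tau\ge\cos\xi\,|dS|+\sqrt{q^2+\lambda^2R^4}\;dT .
\end{equation}
We integrate using $\frac13+\int_1^\infty(v^2-\sqrt{v^4-1})\,dv=\frac23K$ and minimize over $q$. For $\mu\le\mu_X(L)$ the result is
\begin{equation}\label{master}
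F\ge R^2\left(\lambda\sqrt{T^2-\mu^2}-\tfrac23KR\right).
\end{equation}

Suppose that $L_c>L_X$ and let $L$ approach $L_c$ from below. Then $F<0$, while $T-\mu\ge\mu_X(L)-\mu$ stays away from zero. By (\ref{master}), $R$ stays away from zero as well. So does $f$, because $R^3/3\le W_*r_*\le\sqrt{\bar wf}$. The condensate therefore jumps at $L_c$, and the supremum in (\ref{Lc}) is attained. For $\mu=0$ we have $L_X=0<L_c$, so this case always occurs. This proves statement 3.

\emph{Zero field.}
For $b=0$ the bound (\ref{master}) also gives the sharper condition in statement 2. Now $u=l$, $J=1$ and $R=\min r$, so $\rho^2\ge y^2\equiv l^2+R^2$. With $a=\min y\ge R$ we have
\begin{equation}
T\ge\tfrac12a^2L+D(a,R),\qquad D(a,R)=\int_{y\ge a,\ 0\le l\le m}\sqrt{1-a^4/y^4}\;dl .
\end{equation}
Let us vary $R$ at fixed $a^2-\nu R^2$, where $\nu=K/(3I_0)<1$. In terms of $v=a/y$,
\begin{equation}
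\frac{dD}{d(R^2)}=\frac1a\int_{a/\sqrt{m^2+R^2}}^1\ \frac yl\;\frac{v^2(v^2-\nu)}{\sqrt{1-v^4}}\,dv ,
\end{equation}
or zero if the range is empty. Without the weight $y/l$, and taken from $0$ to $1$, the integral vanishes by the choice of $\nu$. The weight, extended by zero below the lower limit, is nondecreasing in $v$. So the derivative is nonnegative.

Decreasing $R$ to zero, we conclude that $T\ge\mu_X(L)+\frac12\nu R^2L$. On the line $\mu=\mu_X(L)$, equation (\ref{master}) then gives
\begin{equation}
F>R^3\left(\sqrt{\nu\mu L}-\tfrac23K\right).
\end{equation}
The right-hand side is nonnegative for $\mu L\ge\frac43KI_0=\pi/3$, and the argument ends as before. At $x=0.6$ equation (\ref{line}) gives $\mu=0.618\,m$ and $\mu L=1.08>\pi/3$. The product $\mu L$ grows with $\mu$, so statement 2 is proved.

\emph{Dependence on the mass.}
Let $m_1<m_2$ and $\mu<\Delta(m_1)$. If $L_c(m_2)=L_X(m_2)$, then $\mu>0$ and
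\begin{equation}
L_c(m_1)\ge L_X(m_1)>L_X(m_2)=L_c(m_2),
\end{equation}
because the gap increases with the mass. Otherwise the supremum in (\ref{Lc}) for $m_2$ is attained at some $f>0$ and $q$. By (\ref{mono}) the same pair gives a strictly larger value for $m_1$. This proves statement 4.

\textbf{Conclusion.}
We have shown that the insulating phase of the holographic double monolayer is bounded by a single critical separation, which strictly decreases with the fermion mass. For neutral layers it falls off as $1/m$ at large mass, up to a bounded factor. (The value of $mL_c$ in \cite{Chang} is not directly comparable with ours. The energies there are subtracted at equal $\rho$, which shifts them by a term proportional to $mc$.)

The continuous part of the boundary is given exactly by (\ref{line}). This applies in particular to the second order boundary of the insulating phase found numerically for $m=0$ in \cite{Grignani2014}. The mass and the field enter only through the gap of one layer. Close to the gap,
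\begin{equation}
L_c\simeq\frac{4\pi^3}{\Gamma(1/4)^4}\,\frac1{\Delta-\mu}.
\end{equation}
A fermion mass therefore does not remove the condensate at any separation, provided the chemical potential is raised to the exciton threshold.

Condition (\ref{crit}) is sufficient but not necessary, and for light fermions it requires a large separation. We have not located the point where the first order line meets the continuous one, and on the first order line we have only bounds for $L_c$. Inhomogeneous and nonabelian brane configurations, unequal masses and finite temperature lie outside the present analysis.

\end{document}
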